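# Sticky Prices under Fairness Concerns and Rational Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Firms say that they hold prices steady out of fairness to customers. The leading theories of this behavior assume that customers draw mistaken inferences. This paper shows that no mistake is needed. A monopoly privately observes an autoregressive marginal cost and can change its price for free. Its customers dislike high markups and infer costs by Bayes' rule. When the range of costs is below a threshold, a constant price is the unique most profitable equilibrium outcome. The threshold does not depend on the discount factor, the persistence of shocks, or their distribution. For independent shocks I find the exact threshold; with published preference parameters, it lets costs vary by 28%. Rigidity does not require coordination on the best equilibrium either. If there is a vanishing chance that the firm falls to a manager who never adjusts the price, a patient firm's price becomes constant in every equilibrium. Without fairness concerns, the same firm would pass costs through fully.

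## 1. Introduction

When firms are asked why their prices move so little, one of their most common answers is that they have an implicit contract with their customers (Blinder et al. 1998). Okun (1981) built his account of nominal rigidity on this idea. It also fits what customers say: a price increase is acceptable if it covers a higher cost, and unfair if it widens the markup (Kahneman, Knetsch, and Thaler 1986).

Yet it is not clear why this norm should make prices rigid. It permits firms to pass on costs. If customers understand that prices rise because costs rise, a firm seems to have nothing to fear. Eyster, Madarász, and Michaillat (2021), henceforth EMM, formalize this objection. With rational customers, their model has an equilibrium with full passthrough, and its pooling equilibria fail standard refinements. They conclude that fairness produces rigidity only when customers misinfer costs.

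This paper shows that fairness concerns produce rigidity with rational customers, and in a stronger form: the price does not move at all. I keep EMM's preferences, replace their inference rule with Bayes' rule, and let the firm sell repeatedly while its hidden cost follows an autoregressive process (Section 3). There are three results.

First, if the range of costs is below a threshold, a constant price is strictly more profitable than every other equilibrium outcome (Proposition 1). The comparison covers all equilibria, including those that use randomization, delayed revelation, quotas on price increases, or history-dependent punishments. One threshold works for every discount factor, every degree of persistence, and every distribution of shocks.

Second, when shocks are independent over time, the threshold can be found exactly (Proposition 2). With EMM's preference parameters, the highest cost may exceed the lowest by 28%.

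Third, rigidity extends from the best equilibrium to every equilibrium (Proposition 3). Suppose that the firm may be taken over by a manager who charges the same price forever. Let the firm become patient and let this possibility vanish at a suitable rate. Then prices converge to a constant uniformly across equilibria, although the size of cost shocks stays fixed.

The mechanism is as follows. Adapting the price to small shocks yields a second-order gain. But once prices convey information, a firm obtains a first-order gain from pretending that its cost is high, because its markup then looks fairer. Rational customers believe a price increase only if it comes with a first-order loss, now or later. Flexibility therefore costs more than it earns.

Section 4 places the firm in a monetary economy. Hidden changes in nominal spending then move output one-for-one, whereas they are neutral without fairness concerns.

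## 2. Related Literature

Rotemberg (2005) and EMM derive rigidity from fairness. In the first theory customers test the hypothesis that the firm is altruistic; in the second they underinfer costs. EMM note that their one-period game with rational customers may have pooling equilibria. They neither rank equilibria by profits nor study the repeated game.

The idea that rigidity saves the cost of providing incentives comes from earlier work. L'Huillier (2020) and L'Huillier and Zame (2016) show that a firm that knows more than its customers about the nominal state may prefer a sticky price. Nakamura and Steinsson (2011) obtain a price cap in a customer market with habits. In collusion, Athey, Bagwell, and Sanchirico (2004) and Hanazono and Yang (2007) obtain rigid prices with independent shocks. Athey and Bagwell (2008) do so with permanent, log-concave costs and patient firms.

Relative to these papers, Proposition 1 allows any autoregressive coefficient, any discount factor, and any shape of distribution. These papers also select an optimal equilibrium or mechanism, which Proposition 3 does not.

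Proposition 3 uses the reputation bound of Fudenberg and Levine (1989), with replacements as in Ekmekci, Gossner, and Wilson (2012). Such bounds restrict payoffs but generally leave behavior undetermined (Li and Pei 2021). The contribution here is to determine behavior. As usual, the type that customers consider possible matters. The results of Luo and Wolitzky (2024) suggest that a type committed to honest cost-plus pricing would support flexible prices instead.

## 3. Monopoly Model

### 3.1. Assumptions

**Customers.** Preferences are those of EMM. A customer who buys $Y$ units at price $P$, and perceives the marginal cost to be $C^p$, obtains

$$\frac{\epsilon}{\epsilon-1}\big[F(P/C^p)\,Y\big]^{(\epsilon-1)/\epsilon}-PY,\qquad \epsilon>1.$$

Write $M^n=\epsilon/(\epsilon-1)$. The fairness function $F$ is twice continuously differentiable, strictly decreasing, and concave on $[0,M^h]$, where $M^h>M^n$. It equals zero from $M^h$ on. Demand is therefore

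$$D(P,C^p)=P^{-\epsilon}F(P/C^p)^{\epsilon-1},\qquad D(P,0)=0.$$

**Costs.** At dates $t=0,1,\dots$ the firm privately observes its marginal cost, which follows

$$C_{t+1}=\rho C_t+(1-\rho)\xi_{t+1},\qquad \rho\in[0,1].\tag{1}$$

The shocks $\xi_t$ are i.i.d. and independent of $C_0$. Both $\xi_t$ and $C_0$ have mean 1 and lie in $[C^l,C^h]$, where $C^l>0$ and $C^h/C^l\le M^h$. Their distributions are otherwise arbitrary. The range of costs is $\Delta=C^h-C^l$.

**Firm.** After observing $C_t$, the firm posts a price $P_t$. It may randomize and condition on all past costs and prices. To keep payoffs bounded, prices lie in a fixed compact interval $\mathcal P\subset(0,\infty)$ containing $[1/M^h,(M^h)^2]$.

Customers observe prices only. Their perceived cost $C^p_t\in[0,C^h]$ is a measurable function of $P_0,\dots,P_t$, and they buy $Y_t=D(P_t,C^p_t)$. The firm's average profit is

$$(1-\delta)\,\mathbb E\sum_{t\ge0}\delta^t(P_t-C_t)Y_t,\qquad \delta\in(0,1).$$

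**Definition 1.** An equilibrium is a pricing strategy and a belief rule such that the strategy maximizes average profit given the rule, and $C^p_t=\mathbb E[C_t\mid P_0,\dots,P_t]$ almost surely at every date.

Beliefs off the equilibrium path are unrestricted. Statements about all equilibria therefore also hold under any refinement.

### 3.2. Benchmarks

Without fairness concerns ($F\equiv1$), beliefs do not affect demand, so $P_t=M^nC_t$ in every equilibrium.

With fairness concerns and an observable cost $C$, the firm earns

$$\Pi(C)=\max_P\,(P-C)D(P,C).$$

Let $\ell(P,C)=\Pi(C)-(P-C)D(P,C)$ be the loss from charging $P$.

**Lemma 1.** *The unique optimal price is $M^*C$, where $M^*\in(1,M^n)$ is a constant, and profit is nonincreasing above that price. Maximal profit $\Pi(C)=\Pi(1)C^{1-\epsilon}$ is strictly convex. Sales $Y^*(C)=D(M^*C,C)$ satisfy*

$$b\equiv Y^*(1)+\Pi'(1)>0.$$

*Finally, there is a constant $K$ such that for $P\in\mathcal P$ and $C\in[1/2,2]$,*

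$$(P-M^*C)^2+[D(P,C)-Y^*(C)]^2\le K\ell(P,C).\tag{2}$$

The constant markup was derived by EMM. Appendix A.1 proves the lemma. Prices are fully flexible in both benchmarks. The number $b$ is the marginal value to the firm of a higher perceived cost, holding its true cost fixed.

### 3.3. The Most Profitable Equilibrium

A firm that ignores its cost reveals nothing, so customers perceive a cost of 1. Its best price is then $P^*=M^*$, and its average profit is $\Pi(1)$. Call this outcome the *fixed price*.

The fixed price is an equilibrium outcome whenever

$$(1-\delta)(C^h-1)\le(1-\delta\rho)(M^*-1).\tag{3}$$

To see this, let customers perceive a zero cost forever after any deviation, which is the off-path belief that EMM use. A deviation then yields zero, and (3) says that continuing is worth at least zero.

**Proposition 1.** *There is $\Delta_0>0$, depending only on $\epsilon$, $F$, and $\mathcal P$, with the following property. For all $\delta\in(0,1)$, all $\rho\in[0,1]$, and all cost distributions with $\Delta\le\Delta_0$, the fixed price is an equilibrium outcome, and every other equilibrium outcome yields a strictly lower average profit.*

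The proof is in Appendices A.2–A.4. Because $\Pi$ is convex, the firm would like customers to know its cost. But this gain is quadratic in the movement of beliefs, like the gain from adjustment in Akerlof and Yellen (1985) and Mankiw (1985). The temptation to manipulate beliefs is linear, with slope $b$.

Persistence complicates this comparison, since a distortion at one date can lend credibility to prices at many earlier dates. The proof handles this by grouping dates into blocks about as long as a shock lasts.

The extreme belief used above can be dispensed with.

**Corollary 1.** *Let $\Delta\le\Delta_0$ and $\rho<1$, and let $\xi_t$ be nondegenerate. For $\delta$ close to 1, the fixed price is the outcome of an equilibrium in which beliefs always lie in $[C^l,C^h]$, the firm optimizes after every history, and beliefs are correct again from the period after any deviation.*

In this equilibrium, a firm that moves its price loses its implicit contract. From then on customers read its cost from its price, and the resulting signaling lowers its profit.

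### 3.4. The Exact Threshold with Independent Shocks

The proof of Proposition 1 does not give a useful numerical value for $\Delta_0$. With independent shocks, a different argument gives the exact threshold. Define $r^*$ by

$$(M^n-1)\,D(M^n,r^*)=\Pi(1).\tag{4}$$

A firm that charges the no-fairness markup earns the observable-cost profit exactly when customers overestimate its cost by the factor $r^*$.

**Proposition 2.** *Let $\rho=0$. Equation (4) has a unique solution, which lies in $(1,M^n/M^*)$.*

1. *If $C^h/C^l\le r^*$, then for every $\delta$ and all cost distributions, every equilibrium outcome other than the fixed price yields an average profit strictly below $\Pi(1)$.*
2. *For every $r>r^*$, there is a two-point distribution with $C^h/C^l\le r$ for which, at every $\delta$, a separating equilibrium yields more than $\Pi(1)$.*

*If $F$ is linear on $[0,M^h]$, then*

$$r^*=\frac{M^n/M^h}{1-(1-1/M^h)^{M^n}}.$$

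The proof is in Appendix A.5.

**Numerical Illustration.** EMM use a linear $F$ with $\epsilon=2.23$ and $M^h=M^n+1/9$. These values give $M^*=1.27$ and $r^*=1.28$. Choosing $M^h$ instead so that $M^*=1.5$ gives $r^*=1.12$. The figures are only indicative, since EMM calibrated their parameters under another inference rule.

**Customers' Welfare.** When $C^h/C^l\le r^*$, we have $P^*\le M^*r^*C^l<M^nC^l$. The fixed price is thus below every price charged in EMM's rational equilibrium, where $P=M^nC$. It is also perceived as fairer, since $M^*<M^n$. Customers prefer it in every state.

### 3.5. Rigidity in Every Equilibrium

So far rigidity requires coordination on the best equilibrium. A small perturbation removes this requirement.

At the start of each period, with probability $\lambda$, the profit-maximizing manager is permanently replaced by one who always charges $P^*$. Replacement is unobserved and independent of everything else. The incumbent maximizes profit over her own tenure, and $\delta$ now includes her survival probability. Definition 1 is unchanged, except that customers' expectations account for replacement. The fixed price remains an equilibrium outcome under (3).

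**Proposition 3.** *Fix $\rho<1$. There are $\Delta_1>0$ and $K$, depending only on $\epsilon$, $F$, $\mathcal P$, and $\rho$, with the following property. If $\Delta\le\Delta_1$ and $0<\lambda\le(1-\delta)^2$, then in every equilibrium the incumbent's prices satisfy*

$$(1-\delta)\sum_{t\ge0}\delta^t\,\mathbb E(P_t-P^*)^2\le K(1-\delta)\,\lambda^{-K\Delta}.\tag{5}$$

*In particular, when $\lambda=(1-\delta)^2$, the left-hand side is at most $K\sqrt{1-\delta}$.*

The proof is in Appendix A.6. The perturbation is small: the replacement is in charge for a discounted share of time no greater than $\lambda/(1-\delta)\le1-\delta$. Without fairness concerns it would not affect the incumbent, who would charge $M^nC_t$. With fairness concerns, her price stops responding to her cost as $\delta\to1$ with $\lambda=(1-\delta)^2$.

At any date, the incumbent can start charging $P^*$ until customers stop reading anything into it. This bounds how far her value can fall below the fixed-price value. On the other hand, informative prices must be supported by losses or by fluctuations in her value. A value confined to a narrow band can support only a limited amount of informative pricing.

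The proof uses no deviations other than to $P^*$ and to prices charged in equilibrium. It therefore also applies when prices lie on a finite grid containing $P^*$. In that case the discounted frequency of price changes tends to zero in every equilibrium.

**Comparison with Microevidence.** The model predicts that prices follow observable costs but not hidden ones. Renner and Tyran (2004) find a difference in this direction in experimental customer markets. EMM's theory also predicts such a difference. The results above show that it is not evidence of mistaken inference.

## 4. Monetary Model

Consider a continuum of firms $j\in[0,1]$, each producing one unit of output per unit of labor. A household supplies labor $N_t$ competitively and has utility $\mathbb E\sum_t\delta^t(\ln A_t-N_t)$, where

$$A_t=\Big[\int_0^1(F_{jt}Y_{jt})^{(\epsilon-1)/\epsilon}dj\Big]^{\epsilon/(\epsilon-1)},\qquad F_{jt}=F(P_{jt}/C^p_{jt}).$$

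As in EMM, the perceived cost of good $j$ depends only on the prices of good $j$. Here it is the Bayesian expectation of a shopper who observes only those prices. The household takes its shoppers' judgments as given when allocating its spending.

The central bank sets nominal spending. Labor supply equates the wage to nominal spending, so nominal spending is also each firm's marginal cost $C_t$. Assume that it follows (1).

**Corollary 2.** *If $\Delta\le\Delta_0$, there is a general equilibrium in which all prices equal $P^*$ and output equals $C_t/P^*$. Given the other firms' prices, each firm obtains its unique most profitable equilibrium outcome. Without fairness concerns, output equals $1/M^n$ regardless of nominal spending.*

The proof is in Appendix B. Firms are fully informed and face no adjustment cost, yet money affects output for as long as the shock lasts.

## 5. Conclusion

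Fairness concerns make prices sticky even when customers are rational. A firm whose customers care about its markup always wants them to believe that its cost is high, so it cannot cheaply convince them when the claim is true. For shocks of limited range, it does best never to try. If it is patient and might be run by a manager who never tries, it almost never tries in any equilibrium.

The results have limits. Customers judge fairness by their expected cost and never verify costs afterward. The threshold is exact only for independent shocks. The monetary result describes one general equilibrium and does not establish uniqueness. A natural next step is to let firms document their costs for a fee. The price would then presumably move after large shocks, and the menu cost would be the cost of justifying the change.

## Appendix A. Derivations for the Monopoly Model

The letter $K$ denotes positive constants that may change from line to line. Unless stated otherwise, they depend only on $\epsilon$, $F$, and $\mathcal P$.

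### A.1. Proof of Lemma 1

Profit equals $C^{1-\epsilon}\pi(P/C)$, where $\pi(M)=(M-1)M^{-\epsilon}F(M)^{\epsilon-1}$. The function $\pi$ is positive exactly on $(1,M^h)$. There,

$$\frac{M\pi'(M)}{\pi(M)}=\frac{M}{M-1}-\epsilon-(\epsilon-1)\frac{-MF'(M)}{F(M)}.$$

The last fraction is positive and increasing. So the right-hand side has a strictly negative derivative, tends to $+\infty$ at 1, and is negative at $M^n$. Hence $\pi$ has a unique maximizer $M^*\in(1,M^n)$, with $\pi''(M^*)<0$ and $\pi'<0$ on $(M^*,M^h)$.

Next, $Y^*(1)=\Pi(1)/(M^*-1)$ and $-\Pi'(1)=\Pi(1)/(M^n-1)$, so $b>0$.

Inequality (2) holds for $P/C$ near $M^*$ because $\pi''(M^*)<0$ and $D$ is smooth there. Elsewhere its left-hand side is bounded and $\ell$ is bounded away from zero. ∎

### A.2. Imitation

Fix a belief rule and a strategy that is optimal against it. Expectations refer to the law of costs and prices when this strategy is followed forever. Let $\mathcal F_t$ be generated by prices through date $t$, and $\mathcal G_t$ by costs and prices through date $t$. Define

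$$m_t=\mathbb E[C_t\mid\mathcal F_t],\qquad e_t=m_t-\mathbb E[C_t\mid\mathcal F_{t-1}],$$

$$\ell_t=\ell(P_t,m_t),\qquad u_t=|Y_t-D(P_t,m_t)|.$$

Under Definition 1, $u_t=0$. I keep $u_t$ because it need not vanish in Proposition 3. Also define

$$V_t=\mathbb E\Big[\sum_{s\ge0}\delta^s(P_{t+s}-C_{t+s})Y_{t+s}\,\Big|\,\mathcal G_t\Big],\qquad Q_t=\mathbb E\Big[\sum_{s\ge0}(\delta\rho)^sY_{t+s}\,\Big|\,\mathcal G_t\Big].$$

The next lemma is a version of the usual incentive constraint with persistent types (Pavan, Segal, and Toikka 2014).

**Lemma A1.** *Take two copies of the history through date $t$, independent conditional on $\mathcal F_{t-1}$ or conditional on $\mathcal G_{t-1}$. Mark the second with primes. Then almost surely*

$$V'_t\ge V_t+(C_t-C'_t)Q_t.$$

*Proof.* A firm with the primed history can draw the other copy privately, after selecting its date-$t$ price but before posting it. It can then post the copy's price and continue as the copy would, updating the copy's cost with its own future shocks.

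The two copies share the same past prices, so this produces the copy's distribution of prices and sales. At date $t+s$ the copy's cost exceeds the true cost by $\rho^s(C_t-C'_t)$. The deviation therefore yields the right-hand side. If the inequality failed with positive probability, deviating on that event would raise expected profit. ∎

### A.3. An Inequality for Blocks of Dates

Let $n=1/(1-\delta\rho)$ and $\tau=\sqrt{\delta\rho}$. Let $T$ be the smallest positive integer with $\tau^T\le1/4$, and let $\beta=\delta^T$.

For $s<T$ we have $\tau^s>1/4$ and $\delta^s\ge(1-1/n)^s>1/16$. It follows that

$$T\le4n,\qquad(1-\rho)T\le4,\qquad\frac1{1-\tau}\le2n,\qquad(\delta\tau)^s\ge\frac1{64}\ \text{ for }s<T.\tag{A1}$$

Consider any block of $T$ consecutive dates. Relabel them $0,\dots,T-1$, and let $\mathbb E$ be conditional on the prices before the block. Write $\alpha_s=\mathbb EC_s$ and $y_s=Y_s-Y^*(\alpha_s)$. Define

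$$G=\sum_{s\ge0}\delta^s\big\{\Pi(\alpha_s)-\mathbb E[(P_s-C_s)Y_s]\big\},\qquad Z=\sum_{s\ge0}(\delta\tau)^s\,\mathbb Ey_s^2,$$

$$L=\sum_{s<T}\delta^s\,\mathbb E\ell_s,\qquad U=\sum_{s<T}\mathbb Eu_s,\qquad S=\sum_{s<T}e_s,\qquad v=\mathbb ES^2=\sum_{s<T}\mathbb Ee_s^2.$$

Thus $G$ is the firm's shortfall relative to uninformative pricing, and $v$ measures the information revealed during the block. A superscript $+$ marks the same objects for the next block; they are $\mathcal F_{T-1}$-measurable.

**Lemma A2.** *There are positive constants $\Delta_0,\zeta,k,K$, depending only on $\epsilon$, $F$, and $\mathcal P$, such that if $\Delta\le\Delta_0$, then $|kS|\le1/2$ and $X=G-\zeta Z$ satisfies*

$$X\ge\beta\,\mathbb E[(1-kS)X^+]+\frac{L+v}{4}-KU.\tag{A2}$$

*Proof.* Take $\Delta\le1/2$. Let $\hat m_s=\mathbb E[C_s\mid\mathcal F_{\min(s,T-1)}]$. By (1),

$$\hat m_s-\alpha_s=\sum_{t=0}^{\min(s,T-1)}\rho^{s-t}e_t.$$

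The $e_t$ are orthogonal with mean zero. Writing $\|\cdot\|$ for the $L^2$ norm and using $T+n\le5n$, we get

$$\sum_s\delta^s\|\hat m_s-\alpha_s\|\le5n\sqrt v,\qquad\sum_s\delta^s\|\hat m_s-\alpha_s\|^2\le5nv.\tag{A3}$$

Moreover $S=(m_{T-1}-\alpha_{T-1})+(1-\rho)\sum_{s<T-1}(m_s-\alpha_s)$, so (A1) gives

$$|S|\le5\Delta.\tag{A4}$$

**Step 1: Incentives limit the variance of profits.** Let

$$\Theta=\sum_{s\ge0}\delta^s\big[(P_s-C_s)Y_s+C_sY^*(\alpha_s)\big].$$

Set $Q^*_t=\sum_s(\delta\rho)^sY^*(\alpha_{t+s})$ and $J_t=V_t+C_tQ^*_t$. The martingale $\mathbb E[\Theta\mid\mathcal G_t]$ has increment $J_0-\mathbb EJ_0$ at date 0, and increment $\delta^t(J_t-\mathbb E[J_t\mid\mathcal G_{t-1}])$ at later dates. By Lemma A1,

$$J_t-J'_t\le(C'_t-C_t)(Q_t-Q^*_t).$$

Here $|C_t-C_t'|$ is at most $\Delta$ at date 0, and at most $(1-\rho)\Delta$ at later dates.

For i.i.d. copies, $\operatorname{Var}J=\mathbb E[\max(J-J',0)^2]$. This is the device behind the convex Poincaré inequality (Boucheron, Lugosi, and Massart 2013, Chapter 3). Applying it to each increment gives

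$$\operatorname{Var}\mathbb E[\Theta\mid\mathcal G_{T-1}]\le\Delta^2\big[1+T(1-\rho)^2\big]\max_{t<T}\mathbb E(Q_t-Q^*_t)^2.$$

Since $(\delta\rho)^2=(\tau\rho)(\delta\tau)$, the Cauchy–Schwarz inequality and (A1) give, for $t<T$,

$$\mathbb E(Q_t-Q_t^*)^2\le\frac1{1-\tau\rho}\sum_s(\delta\tau)^s\,\mathbb Ey_{t+s}^2\le128\,nZ.$$

As $S$ is $\mathcal G_{T-1}$-measurable with mean zero,

$$\mathbb E[S\Theta]\le K\Delta\sqrt{nvZ}.\tag{A5}$$

**Step 2: Beliefs move profits.** Let $g_s(a)=\Pi(a)+aY^*(\alpha_s)$. For $s<T$, the bracket in $\Theta$ equals

$$g_s(m_s)-\ell_s-(C_s-m_s)y_s,$$

up to an error of at most $Ku_s$. Conditional on $\mathcal F_{T-1}$, the remaining terms of $\Theta$ have expectation $\sum_{s\ge T}\delta^sg_s(\hat m_s)-\beta G^+$.

On $[C^l,C^h]$ we have $|g'_s-b|\le K\Delta$. So by (A3), for $\Delta$ small,

$$\mathbb E\Big[S\sum_s\delta^sg_s(\hat m_s)\Big]\ge bn\sum_{t<T}\delta^t\,\mathbb Ee_t^2-K\Delta nv\ge\frac b{32}nv.$$

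By (A4), the terms in $\ell_s$ and $u_s$ contribute at most $K\Delta(L+U)$ in absolute value to $\mathbb E[S\Theta]$. By Cauchy–Schwarz and (A1), the terms in $(C_s-m_s)y_s$ contribute at most $K\Delta\sqrt{nvZ}$. Comparing with (A5),

$$\frac b{32}nv\le\beta\,\mathbb E[SG^+]+K\Delta(L+U+nv+Z).\tag{A6}$$

**Step 3: Accounting.** The definition of $G$ gives

$$G\ge L+\beta\,\mathbb EG^+-\sum_s\delta^s\,\mathbb E[\Pi(\hat m_s)-\Pi(\alpha_s)]-KU.$$

Since $\mathbb E\hat m_s=\alpha_s$ and $\Pi''$ is bounded, (A3) yields

$$G\ge L+\beta\,\mathbb EG^+-K(nv+U).\tag{A7}$$

For $s<T$, inequality (2) gives $y_s^2\le K[\ell_s+u_s+(m_s-\alpha_s)^2]$. For $s\ge T$,

$$y_s^2\le2[Y_s-Y^*(\hat m_s)]^2+K(\hat m_s-\alpha_s)^2.$$

Write $R=\beta\,\mathbb EZ^+$. Summing, and using (A3) and $2\tau^T\le1/2$, we find a constant $K_1$ such that

$$Z\le K_1(L+U+nv)+R/2.\tag{A8}$$

**Step 4: Combination.** Set $\zeta=1/(2K_1)$. By (A7) and (A8), for some $K_2$,

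$$X-\beta\,\mathbb EX^+\ge L/2+\zeta R/2-K_2(nv+U).$$

In (A6), substitute $G^+=X^++\zeta Z^+$ and use (A4) and (A8). For some $K_3$,

$$\beta\,\mathbb E[SX^+]\ge\frac b{32}nv-K_3\Delta(L+U+nv+R).$$

Multiply this inequality by $k=32(K_2+1)/b$ and add it to the previous one:

$$X-\beta\,\mathbb E[(1-kS)X^+]\ge\frac L2+\frac{\zeta R}2+nv-K_2U-kK_3\Delta(L+U+nv+R).$$

Choose $\Delta_0$ small enough for Step 2, and such that $kK_3\Delta_0\le\min(1/4,\zeta/2)$ and $5k\Delta_0\le1/2$. Since $n\ge1$, (A2) follows. ∎

### A.4. Proofs of Proposition 1 and Corollary 1

**Proposition 1.** Reduce $\Delta_0$ so that $\Delta_0\le M^*-1$. Then (3) holds, so the fixed price is an equilibrium outcome.

Take any equilibrium, so that $U=0$. Index by $j$ the block starting at date $jT$, and let $\Lambda_j=\prod_{i<j}(1-kS_i)$. This is a strictly positive martingale with mean 1. For given $\delta$ the $X_j$ are uniformly bounded, so $\beta^j\mathbb E[\Lambda_jX_j]\to0$. Iterating (A2) gives

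$$G_0\ge X_0\ge\frac14\sum_{j\ge0}\beta^j\,\mathbb E[\Lambda_j(L_j+v_j)].$$

Average profit equals $\Pi(1)-(1-\delta)G_0$, so it is at most $\Pi(1)$. Equality requires $e_t=\ell_t=0$ almost surely at every date. Then $m_t=1$ and $P_t=P^*$. ∎

**Corollary 1.** I first construct the one-period separating equilibrium, following Riley (1979). For $a\in[C^l,C^h]$, define $M(a)\in[M^*,M^n)$ by

$$\ln\frac a{C^l}=\int_{M^*}^{M(a)}\frac{-\pi'(x)/\pi(x)}{1/(x-1)-(\epsilon-1)}\,dx.$$

The integrand is positive on $(M^*,M^n)$ and the integral diverges at $M^n$. So $M$ is well defined, continuous, and increasing. Let customers perceive cost $a$ at price $aM(a)$, and cost $C^l$ at any other price.

Sales $Y^s(a)=D(aM(a),a)$ are decreasing in $a$. Profit $W(a)=a^{1-\epsilon}\pi(M(a))$ satisfies $W'=-Y^s$, by differentiation. Hence $W$ is convex and

$$W(C)\ge W(a)+(a-C)Y^s(a).$$

So no type $C$ gains by imitating a type $a$. Two kinds of off-path prices remain.

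- A price below $M^*C^l$ yields sales $Y\ge Y^s(C^l)$ and profit at most $W(C^l)-(C-C^l)Y\le W(C)$.
- A price $P$ above $C^hM(C^h)$ yields at most $(P-C)D(P,C^h)\le W(C^h)+(C^h-C)Y^s(C^h)\le W(C)$.

Repeating this play is therefore optimal after every history, and beliefs are correct whenever the firm follows it.

Now apply Proposition 1 with $\rho=0$ and the stationary distribution of (1), which is nondegenerate. Under that distribution, $\mathbb EW(C)=\Pi(1)-c$ for some $c>0$.

Let play switch permanently from the fixed price to the separating equilibrium at the first deviation. From any current cost, the cost $s$ periods later can be coupled with a stationary process to within $\Delta\rho^s$. Since $W$ is Lipschitz, the switch lowers future profit by at least $\delta c/(1-\delta)-K/(1-\rho)$. The current gain is bounded, so no deviation pays for $\delta$ near 1. ∎

### A.5. Proof of Proposition 2

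The left-hand side of (4) is strictly increasing in $r^*$ wherever it is positive. At 1 it equals $\pi(M^n)<\Pi(1)$. At $M^n/M^*$ it equals $(M^n-1)(M^n)^{-\epsilon}F(M^*)^{\epsilon-1}$. This exceeds $\Pi(1)$, because $M^n$ uniquely maximizes $(M-1)M^{-\epsilon}$. So $r^*$ is unique and lies in $(1,M^n/M^*)$.

**A Pointwise Bound.** Let $z\le a\le r^*z$, and let $Y=D(P,a)$ for any price $P$. Write $\hat Y=-\Pi'(z)$. I claim that

$$\min\{(P-a)Y,\ \Pi(z)-(a-z)Y\}\le\Pi(z)-(a-z)\hat Y.\tag{A9}$$

This is clear if $Y\ge\hat Y$, so suppose $Y<\hat Y$. We have $\Pi(z)=(M^n-1)z\hat Y$, and (4) gives $\hat Y=D(M^nz,r^*z)$. Since $M^*r^*<M^n$,

$$Y^*(a)\ge D(M^*r^*z,r^*z)>\hat Y.$$

Hence some $\hat P\in(M^*a,P)$ satisfies $D(\hat P,a)=\hat Y$. Since $D(M^nz,a)\le\hat Y$, we have $\hat P\le M^nz$. By Lemma 1,

$$(P-a)Y\le(\hat P-a)\hat Y\le(M^nz-a)\hat Y=\Pi(z)-(a-z)\hat Y.$$

**Part 1.** Take an equilibrium. Let $B_t=\mathbb E[V_t\mid\mathcal F_{t-1}]$ and $\bar B=\sup_t\operatorname{ess\,sup}B_t<\infty$. Condition on $\mathcal F_{t-1}$, and let $z\le1$ be the conditional essential infimum of $m_t$. Define

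$$w=\mathbb E[V_t\mid\mathcal F_t]=(P_t-m_t)Y_t+\delta B_{t+1}.$$

Then $w\le(P_t-m_t)Y_t+\delta\bar B$.

With $\rho=0$ we have $Q_t=Y_t$. Conditioning Lemma A1 on the prices of both copies gives

$$w\le w'-(m_t-m'_t)Y_t\le\Pi(m'_t)-(m_t-m'_t)Y_t+\delta\bar B.$$

The copies are conditionally independent, so we may let $m'_t$ approach $z$. The two bounds on $w$ and (A9) then imply

$$w\le\Pi(z)+\Pi'(z)(m_t-z)+\delta\bar B.$$

The conditional mean of $m_t$ is 1. By convexity,

$$B_t\le\Pi(z)+\Pi'(z)(1-z)+\delta\bar B\le\Pi(1)+\delta\bar B,$$

and the last inequality is strict unless $z=1$. Thus $\bar B\le\Pi(1)/(1-\delta)$.

Suppose that $B_0=\Pi(1)/(1-\delta)$. Then $z=1$ at date 0, so $m_0=1$ almost surely, and $B_0=\Pi(1)-\mathbb E\ell_0+\delta\,\mathbb EB_1$. This forces $P_0=P^*$ and $B_1=\Pi(1)/(1-\delta)$ almost surely. By induction, the outcome is the fixed price.

**Part 2.** We may assume $r^*<r<M^n/M^*$. Let the cost be $rz$ with probability $p$ and $z$ otherwise, with $z$ chosen so that the mean is 1.

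Because $r>r^*$, the function $(P-z)D(P,rz)$ exceeds $\Pi(z)$ at $P=M^nz$. It vanishes at $P=M^hrz$. So it equals $\Pi(z)$ at some price $P^H$ in between. Sales at that price are

$$Y^H=\frac{\Pi(z)}{P^H-z}<\hat Y<Y^*(z).$$

Let the low type charge $M^*z$ and the high type $P^H$. Customers infer the cost correctly at these prices and perceive a zero cost at all others.

The low type is indifferent between the two prices. The high type earns $\Pi(z)-(r-1)zY^H$. This exceeds its payoff from imitating the low type, and it exceeds $(M^n-r)z\hat Y>0$. Repeating this play is therefore an equilibrium, with average profit

$$\Pi(z)-p(r-1)zY^H.$$

The fixed price yields

$$\Pi\big(z+p(r-1)z\big)=\Pi(z)-p(r-1)z\hat Y+O(p^2).$$

By homogeneity, $Y^H/\hat Y<1$ can be taken independent of $z$. So separation is more profitable for small $p$.

**Linear Case.** Normalize $F(M)=1-hM$, where $h=1/M^h$. Then $\pi(M)=(1-1/M)(1/M-h)^{\epsilon-1}$, whose maximum is

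$$\Pi(1)=\epsilon^{-1}(M^n)^{1-\epsilon}(1-h)^\epsilon.$$

Equation (4) becomes $(1-M^nh/r^*)^{\epsilon-1}=(1-h)^\epsilon$, which gives the formula. ∎

### A.6. Proof of Proposition 3

Constants may now depend on $\rho$. In particular $T\le4/(1-\rho)\le K$. Take $\Delta\le\Delta_0$. Expectations still refer to the incumbent's play, so Lemma A2 applies. Write $\mathbb E_t$ for expectation given $\mathcal F_t$.

**Step 1: The shortfall is bounded at every history.** Suppose the incumbent charges $P^*$ from date $t$ on. Let $\sigma_s$ be the probability that customers assign to $P_s=P^*$ along this path. Replacement at date $t$ produces the same path, so $\prod_{s\ge t}\sigma_s\ge\lambda$. Hence beliefs along the path obey Bayes' rule, and

$$\sum_{s\ge t}(1-\sigma_s)\le\ln(1/\lambda).$$

Conditioning on an event of probability $\sigma$ moves the mean cost by at most $\Delta(1-\sigma)$. By (1),

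$$\sum_{s\ge t}|C^p_s-1|\le K\Delta[1+\ln(1/\lambda)].$$

Expected costs approach 1 geometrically, and $\Pi$ and $D(P^*,\cdot)$ are Lipschitz near 1. Since the deviation is not profitable, almost surely

$$G_j\le K\Delta[1+\ln(1/\lambda)]\quad\text{for every block }j.\tag{A10}$$

**Step 2: The effect of replacement on beliefs.** Let $\mu_t$ be customers' probability, after seeing $P_t$, that replacement has occurred. Let $\eta_t=C^p_t-m_t$. Both equal zero before date 0. Define

$$\bar\mu_t=\mu_{t-1}+\lambda(1-\mu_{t-1}),\qquad q_t=\Pr(P_t=P^*\mid\mathcal F_{t-1}),\qquad\sigma_t=\bar\mu_t+(1-\bar\mu_t)q_t\ge q_t.$$

If $P_t\ne P^*$, then $\mu_t=\eta_t=0$. If $P_t=P^*$, Bayes' rule gives

$$\mu_t=\frac{\bar\mu_t}{\sigma_t},\qquad\eta_t=\frac{\rho\eta_{t-1}-\bar\mu_te_t}{\sigma_t},\qquad|e_t|\le\Delta(1-q_t).$$

To verify the middle formula, let $f_t$ be the mean of $C_t$ given past prices and given that replacement has occurred. Then $\bar\mu_t(f_t-\mathbb E_{t-1}C_t)=\rho\eta_{t-1}$ and $\eta_t=\mu_t(f_t-m_t)$.

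In either case $u_t\le K|\eta_t|$. Let $\omega_t=\Delta(1-q_t)\sqrt{\bar\mu_t}$. Using $q_t\le\sigma_t$ and $\sqrt q\le1-(1-q)/2$, we obtain

$$\mathbb E_{t-1}|\eta_t|\le\rho|\eta_{t-1}|+\omega_t,\qquad\mathbb E_{t-1}\big[|e_t|\sqrt{\mu_t}\big]\le\omega_t,\tag{A11}$$

$$\mathbb E_{t-1}\sqrt{\mu_t}\le\sqrt{\bar\mu_tq_t}\le\sqrt{\mu_{t-1}}+\sqrt\lambda-\tfrac12(1-q_t)\sqrt{\bar\mu_t}.\tag{A12}$$

So $\Phi_t=|\eta_t|+4\Delta\sqrt{\mu_t}$, which lies in $[0,5\Delta]$, satisfies

$$\mathbb E_{t-1}\Phi_t\le\Phi_{t-1}-(1-\rho)|\eta_{t-1}|-\omega_t+4\Delta\sqrt\lambda.\tag{A13}$$

Summing from date 0 gives $\sum_{t\le N}\mathbb E|\eta_t|\le K(N+1)\sqrt\lambda$ for every $N$. Therefore

$$\sum_t\delta^t\,\mathbb Eu_t\le K\sqrt\lambda/(1-\delta)\le K.\tag{A14}$$

**Step 3: Removing the error from (A2).** Consider a block, relabeled as in Appendix A.3, and let

$$\Omega=\sum_{t<T}\mathbb E\big[(1-\rho)|\eta_{t-1}|+\omega_t\big].$$

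By (A11), $\sum_{t<T}\mathbb E|\eta_t|\le K\Omega$. So the error $KU$ in (A2) is at most $K_4\Omega$ for some $K_4$.

By (A12), $\mathbb E_t\sqrt{\mu_{T-1}}\le\sqrt{\mu_t}+T\sqrt\lambda$ for $t<T$. Together with (A4) and (A11), this gives

$$|\mathbb E[S\Phi_{T-1}]|\le5\Delta\,\mathbb E|\eta_{T-1}|+4\Delta\sum_{t<T}\mathbb E\big[|e_t|(\sqrt{\mu_t}+T\sqrt\lambda)\big]\le K\Delta(\Omega+\sqrt\lambda).$$

Sum (A13) over the block. For $\Delta_1$ small enough, we get

$$\mathbb E[(1-kS)\Phi_{T-1}]\le\Phi_{-1}-\Omega/2+K_5\sqrt\lambda.$$

Define $\tilde X=X+2K_4(\Phi_{-1}+K_5)$. Combine the last inequality with (A2), using $\Phi\ge0$ and $\sqrt\lambda\le1-\delta\le1-\beta$:

$$\tilde X\ge\beta\,\mathbb E[(1-kS)\tilde X^+]+v/4.\tag{A15}$$

Since $X\le G$, (A10) gives, for every block,

$$\tilde X\le K+K\Delta\ln(1/\lambda).\tag{A16}$$

**Step 4: Little information is revealed.** Let $\tilde{\mathbb E}[\cdot]=\mathbb E[(1-kS)\,\cdot\,]$, which is an expectation under a probability measure. Since $\ln(1+x)\le x$,

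$$\tilde{\mathbb E}\ln(1-kS)\le k^2v.$$

Set $\kappa=8k^2$. Jensen's inequality and (A15) give

$$\ln\mathbb Ee^{-\kappa\beta\tilde X^+}=\ln\tilde{\mathbb E}\,\frac{e^{-\kappa\beta\tilde X^+}}{1-kS}\ge-\kappa\beta\,\tilde{\mathbb E}\tilde X^+-k^2v\ge-\kappa\tilde X+k^2v.$$

Let $\Psi=1-e^{-\kappa\tilde X}$. Convexity gives $e^{-\beta x}\le\beta e^{-x}+1-\beta$, so

$$\beta\,\mathbb E\Psi^+\le1-\mathbb Ee^{-\kappa\beta\tilde X^+}\le\Psi-k^2v\,e^{-\kappa\tilde X}.$$

Sum over blocks with weights $\beta^j$. The $\Psi_j$ are uniformly bounded for given $\delta$, and $\Psi_0\le1$. Using (A16),

$$\sum_t\delta^t\,\mathbb Ee_t^2\le\sum_j\beta^j\,\mathbb Ev_j\le K\lambda^{-K\Delta}.$$

Since $m_t-1=\sum_{s\le t}\rho^{t-s}e_s$, a bound of the same form holds for $\sum_t\delta^t\,\mathbb E(m_t-1)^2$.

**Step 5: Prices.** The definition of $G_0$, together with (A10) and (A14), now gives

$$\sum_t\delta^t\,\mathbb E\ell_t\le G_0+K\sum_t\delta^t\,\mathbb E\big[(m_t-1)^2+u_t\big]\le K\lambda^{-K\Delta}.$$

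By (2), $(P_t-P^*)^2\le K[\ell_t+(m_t-1)^2]$. This proves (5). The last statement of the proposition follows by reducing $\Delta_1$ so that $K\Delta_1\le1/4$. ∎

## Appendix B. Derivations for the Monetary Model

**Proof of Corollary 2.** The price of one unit of $A_t$ is

$$I_t=\Big[\int_0^1(P_{jt}/F_{jt})^{1-\epsilon}dj\Big]^{1/(1-\epsilon)}.$$

The marginal utility of money is $1/(I_tA_t)$, so the wage equals nominal spending: $C_t=I_tA_t$. Demand for good $j$ is

$$Y_{jt}=C_tI_t^{\epsilon-1}D(P_{jt},C^p_{jt}).$$

The household values a dollar at date $t$ at $\delta^t/C_t$. Firm $j$ therefore maximizes

$$\mathbb E\sum_t\delta^tI_t^{\epsilon-1}(P_{jt}-C_t)D(P_{jt},C^p_{jt}).$$

If all other firms charge $P^*$, then $I_t=P^*/F(M^*)$ is constant. Firm $j$ then faces the game of Section 3, and Proposition 1 applies. When every firm charges $P^*$, demand is $Y_{jt}=C_t/P^*$.

If $F\equiv1$, each firm charges $M^nC_t$ whatever the value of $I_t$, and output is $1/M^n$. ∎
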